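\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\leB}{\le_{\mathrm B}}

\title[Borel cardinalities of operator quotients]{Borel Cardinalities of the Calkin Algebra\\
and the Schatten Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

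\begin{abstract}
We compare equivalence of bounded operators modulo an ideal with the
same relation on diagonal operators. The Calkin algebra admits no
injection into $\ell^\infty/c_0$ with a Borel lifting. Equivalence
modulo finite rank is not Borel reducible to $E_1$. Equivalence modulo
the Schatten class $\Sc_p$ is Borel reducible to $\R^\N/\ell^p$ only
for $p=2$. This answers Smythe's question on the commutative models of
these relations. We also find all reductions among the Schatten
quotients and the Calkin algebra. Those different from the
Hilbert--Schmidt quotient are pairwise incomparable, although the
relations $\R^\N/\ell^p$ form a chain. All results hold equally for
projections.
\end{abstract}

\maketitle

\section{Introduction}
For a two-sided ideal $J$ in the algebra $\B$ of bounded operators on
$\ell^2$, let $E(J)$ be the relation $S-T\in J$, and let $D(J)$ be its
restriction to diagonal operators. A \emph{Borel reduction} of an
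equivalence relation $E$ to another one $E'$ is a Borel map $\Phi$ with
$x\mathrel Ey\iff\Phi(x)\mathrel{E'}\Phi(y)$. We write $E\leB E'$ when
there is one. A reduction lifts an injection between the quotients,
so this order compares their Borel cardinalities.

For the finite-rank ideal $\F$, the Schatten classes $\Sc_p$,
$1\le p<\infty$, and the compact ideal $\K$, the diagonal relations
are bireducible with three standard benchmarks: eventual equality
$E_1$ on $\R^\N$, $\R^\N/\ell^p$, and $\R^\N/c_0$.
Smythe~\cite{Smythe} studied the operator relations and asked whether
they reduce to these commutative models. For $J$ in this list we prove
\begin{equation}\label{intro:answer}
 E(J)\leB D(J)\quad\Longleftrightarrow\quad J=\Sc_2.
\end{equation}

Theorem~\ref{calkin:main} is the compact case. It shows that $\B/\K$
has strictly larger Borel cardinality than $\ell^\infty/c_0$.
The relation on operators that are block diagonal for any one
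partition into finite intervals does reduce to $c_0$
(Proposition~\ref{cuts:fixed}), so the obstruction has to be chosen
after the reduction. We place on widely separated coordinates a
noncompact operator whose commutators with the initial coordinate
projections tend to zero. Each coordinate of a reduction then sees
almost none of it.

Put $\Sc_\infty=\K$. For $1\le p,q\le\infty$,
Theorem~\ref{sch:main} gives the entire order:
\begin{equation}\label{intro:order}
 E(\Sc_p)\leB E(\Sc_q)\quad\Longleftrightarrow\quad
 p=q\ \text{ or }\ 2=p<q<\infty.
\end{equation}
The main case is $p<q<\infty$. A Gaussian matrix and a product of two
Gaussian vectors have the same covariance, and we show that they
define comparable moduli of smoothness for $\Sc_q$-valued functions,
uniformly in the dimension. A reduction would make their $\Sc_p$
norms comparable as well. This happens only for $p=2$.

Theorem~\ref{rank:main} completes \eqref{intro:answer}.
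Equivalence modulo finite rank fails to reduce to $E_1$ already on
the Hilbert--Schmidt operators.

\smallskip\noindent\textbf{Related work.}
Smythe~\cite{Smythe} proved that $E(\K)$ and $E(\Sc_p)$ are not
classifiable by countable structures, and that $E(\F)$ does not reduce
to an orbit relation of a Polish group action. The diagonal relations
have the same properties, by Hjorth's theory of turbulence
\cite{Hjorth} and the Kechris--Louveau theorem \cite{KL}.
Dougherty and Hjorth~\cite{DH} proved, for $1\le p,q<\infty$, that
\begin{equation}\label{intro:DH}
 \R^\N/\ell^p\leB\R^\N/\ell^q\quad\Longleftrightarrow\quad p\le q.
\end{equation}
Their positive implication is used below. The passage from reductions
to H\"older embeddings of finite sets is due to them and to
Ding~\cite{Ding}. Our separation lemma adapts the method of stabilizers
\cite{LV,DH,Farah}; the additional point is that the variable operator
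may couple coordinates lying on opposite sides of a stabilizer.

The matrices in the compact case come from the unboundedness of
triangular truncation \cite{KP}. Comparing independent matrix entries
with products of independent vectors is Pisier's method for proving
failure of local unconditional structure \cite{Pisier}.
Averaging an embedding over translations goes back to Aharoni, Maurey
and Mityagin~\cite{AMM}, and transferring the decay of averaging
operators from Hilbert space to other targets is familiar from
Lafforgue's work \cite{Lafforgue}. The finite-rank argument follows
the local-orbit reasoning of \cite{Hjorth}.

Throughout, reductions are arbitrary Borel maps. No linearity or
continuity is assumed.

\section{Reductions on separated coordinates}\label{sep:section}

Let $H=\ell^2$ be complex, with standard basis $(e_j)_{j\ge1}$.
The projection onto the first $m$ coordinates is $P_m$, and
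$Q_m=I-P_m$. Matrix entries identify $\B$ with a Borel subset of
$\mathbb C^{\N\times\N}$; this gives the Borel structure of the weak
and strong operator topologies. We write $\|T\|_p$ for the Schatten
norm and $\|T\|=\|T\|_\infty$ for the operator norm. Since
$\|T\|_p=\sup_m\|P_mTP_m\|_p$, these norms are lower semicontinuous
under entrywise convergence. Direct sums of matrices occupy
consecutive intervals of coordinates.

We use two facts about Polish spaces
\cite[Theorems~8.38 and~8.41]{Kechris}. A Borel map between them has
a continuous restriction to a dense $G_\delta$ set. A Borel subset
of a product is comeager exactly when comeagerly many of its sections
are comeager (Kuratowski--Ulam).

\begin{lemma}[Standard models]\label{sep:models}
For each proper ideal $J$, the relation $E(J)$ reduces to its
restriction to projections. The relations $D(\F)$, $D(\Sc_p)$ with
$p<\infty$, and $D(\K)$ are bireducible with $E_1$, $\R^\N/\ell^p$,
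and $\R^\N/c_0$, respectively.
\end{lemma}
\begin{proof}
Send $T$ to the projection onto its graph in $H\oplus H\cong H$,
\[
 \Pi(T)=\begin{pmatrix}R&RT^*\\TR&TRT^*\end{pmatrix},
 \qquad R=(I+T^*T)^{-1}.
\]
The map is Borel, since $R$ is a pointwise limit of polynomials in
$T^*T$. Ideals of $\B$ are self-adjoint, so the class of $T$ in
$\B/J$ determines the classes of the four entries. Conversely, those
classes determine that of $T=(TR)R^{-1}$.

Listing real and imaginary parts reduces each diagonal relation to
its sequence model. For $E_1$, apply $\arctan$ coordinatewise to go
back. In the other cases put
$\tau(t)=(\min\{1,(t-j)_+\})_{j\in\mathbb Z}$.
The difference $\tau(t)-\tau(s)$ has finite support, and
\[
 \tfrac12\min\{1,|t-s|\}\le\|\tau(t)-\tau(s)\|_\infty
 \le\|\tau(t)-\tau(s)\|_1=|t-s|.
\]
Listing the entries of all $\tau(x_n)$ on the diagonal gives the
required reduction.
\end{proof}

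An operator $X$ \emph{splits at} $i$ if it commutes with $P_i$.
Then $X=A\oplus X'$ with $A$ of size $i$; we call $A$ its \emph{head}
and $X'$ its \emph{tail} at $i$. Given finite sets
$0\in\Sigma_1\subseteq\Sigma_2\subseteq\cdots\subseteq\mathbb C$,
let $\mathcal X$ consist of the contractions that split at infinitely
many integers and satisfy $X_{jk}\in\Sigma_{\max\{j,k\}}$.

\begin{lemma}[Separation of heads and tails]\label{sep:main}
Let $1\le p,q\le\infty$, let $\Phi$ reduce $E(\Sc_p)$ to $E(\Sc_q)$,
and fix $\mathcal X$ as above. There are an isometry $V$, a contraction
$C$, and integers $0=m_0<m_1<\cdots$ such that the reduction
$\Psi(X)=\Phi(C+VXV^*)$ has the following properties.
If $X,Y\in\mathcal X$ split at $i\ge1$ and $T=\Psi(X)-\Psi(Y)$, then
\begin{align}
 \|P_{m_i}T\|_q+\|TP_{m_i}\|_q&\le2^{-i}
   &&\text{when their heads at $i$ agree},\label{sep:head}\\
 \|Q_{m_i}T\|_q+\|TQ_{m_i}\|_q&\le2^{-i}
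   &&\text{when their tails at $i$ agree}.\label{sep:tail}
\end{align}
\end{lemma}
\begin{proof}
\emph{A Polish space of direct sums.}
Let $\mathcal D$ be the countable set of finite square contractions
with entries in $\bigcup_i\Sigma_i$, including the empty matrix.
Let $Z$ be the set of infinite direct sums of nonempty members of
$\mathcal D$. Cutting an element of $Z$ wherever it splits expresses
it uniquely as a direct sum of indecomposable matrices. Thus $Z$ is
a countable power of a countable set. Give it the product of the
discrete topologies. The sets
\[
 [A]=\{A\oplus z:z\in Z\},\qquad A\in\mathcal D,
\]
form a clopen basis, and $z\mapsto A\oplus z$ is a homeomorphism
onto $[A]$.

The map $z\mapsto(\Phi(z)e_j,\Phi(z)^*e_j)_{j\ge1}$ is Borel into
$(H\times H)^\N$, where $H$ carries its norm topology. Its restriction
to some dense $G_\delta$ set $G_0$ is continuous. Put
\[
 G=\{z:A\oplus z'\in G_0\text{ whenever }
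          z=B\oplus z'\text{ and }A,B\in\mathcal D\}.
\]
Each pair $(A,B)$ imposes a dense $G_\delta$ condition. Hence
$G\subseteq G_0$ is a dense $G_\delta$ set, and it is invariant under
adding or removing a finite initial summand. Write $G=\bigcap_iU_i$
with $U_i$ open, dense and decreasing.

\emph{Choice of the coordinates.}
We choose $B_i\in\mathcal D$ and $m_i$ recursively. Put $n_1=1$ and
$n_{i+1}=n_i+1+\operatorname{size}(B_i)$, and place $B_i$ on the
coordinates strictly between $n_i$ and $n_{i+1}$.
Suppose the choices before stage $i$ have been made. Let
$\mathcal H_i$ be the finite set of $i\times i$ contractions with
entries in $\Sigma_i$. For $A\in\mathcal H_i$, form
$\widehat A\in\mathcal D$ of size $n_i$ by placing $A$ on
$\{n_1,\ldots,n_i\}$ and $B_1,\ldots,B_{i-1}$ on their intervals,
with all other entries zero.

For $m>m_{i-1}$, let $G_m'$ be the set of $z\in G$ such that
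\[
 \|Q_mT\|_q+\|TQ_m\|_q\le2^{-i}
 \quad\text{for all }
 T=\Phi(\widehat A\oplus z)-\Phi(\widehat{A'}\oplus z),
 \quad A,A'\in\mathcal H_i.
\]
The two arguments differ by finite rank, so each such $T$ lies in
$\Sc_q$. The sets $G_m'$ therefore cover $G$. They are closed in $G$
by continuity and lower semicontinuity of the norm. Baire's theorem
gives $m_i$ and $B\in\mathcal D$ with $G\cap[B]\subseteq G_{m_i}'$.
Extend $B$ finitely many times to arrange
$[\widehat A\oplus B]\subseteq U_i$ for every $A\in\mathcal H_i$.

Take $z_0\in G\cap[B]$. The first $m_i$ rows and columns of
$\Phi(\widehat A\oplus z)$ depend continuously in norm on $z\in G$.
We can therefore take $B_i$ to be an initial summand of $z_0$,
extending $B$, so long that
\[
 \|P_{m_i}T\|_q+\|TP_{m_i}\|_q\le2^{-i}
 \quad\text{for all }
 T=\Phi(\widehat A\oplus z)-\Phi(\widehat A\oplus z'),
\]
where $A\in\mathcal H_i$ and $z,z'\in G\cap[B_i]$.

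\emph{Verification.}
Put $Ve_i=e_{n_i}$ and $C=0\oplus B_1\oplus0\oplus B_2\oplus\cdots$,
with zero blocks of size one. If $X\in\mathcal X$ splits at $i$ with
head $A$, then
\[
 C+VXV^*=\widehat A\oplus z,\qquad z\in[B_i],
\]
and $z$ depends only on the tail of $X$. This operator lies in $U_i$.
As $X$ splits infinitely often, it lies in $G$, and so does $z$.
The two choices at stage $i$ give \eqref{sep:head} and
\eqref{sep:tail}. Finally, $V(X-Y)V^*$ and $X-Y$ belong to the same
ideals, so $\Psi$ is a reduction.
\end{proof}

\section{The Calkin algebra}\label{calkin:section}

The separation lemma applies only where an operator splits.
The following matrices can be made to split at any one position
by a small change in norm.

\begin{lemma}[Matrices with small corners]\label{calkin:matrices}
For $d\ge2$, put $h_d=\sum_{j\le d}1/j$, and define a $d\times d$
matrix by
\[
 (X_d)_{jj}=0,\qquad (X_d)_{jk}=\frac1{2h_d|j-k|}\quad(j\ne k).
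\]
Then $1/3\le\|X_d\|\le1$. For $1\le i\le d$, the contraction
$X_d^{(i)}=P_{i-1}X_dP_{i-1}+Q_iX_dQ_i$ satisfies
$\|X_d-X_d^{(i)}\|\le\pi/h_d$.
\end{lemma}
\begin{proof}
The matrix is symmetric and has nonnegative entries. Its row sums
lie between $h_{d-1}/(2h_d)\ge1/3$ and $1$. Schur's test gives the
upper norm bound, and the constant vector gives the lower one.
After reversing the order of its rows, a corner $P_iX_dQ_i$ is
$(2h_d)^{-1}$ times a submatrix of $(1/(j+k-1))_{j,k\ge1}$.
The latter has norm $\pi$ by Hilbert's inequality
\cite[Chapter~IX]{HLP}. Deleting both corners at one cut thus changes
$X_d$ by at most $\pi/(2h_d)$. This deletion is a contractive linear
map. Applying it at $i-1$ and at $i$ produces $X_d^{(i)}$, because
the diagonal vanishes.
\end{proof}

\begin{maintheorem}[The Borel cardinality of the Calkin algebra]
\label{calkin:main}
The relation $\R^\N/c_0$ is Borel reducible to $E(\K)$, and $E(\K)$
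is not Borel reducible to $\R^\N/c_0$. In particular, no injection
$\B/\K\to\ell^\infty/c_0$ has a Borel lifting.
\end{maintheorem}
\begin{proof}
By Lemma~\ref{sep:models}, we only have to exclude a reduction $\Phi$
of $E(\K)$ to itself whose values are all diagonal. Put
$X=\bigoplus_{d\ge2}X_d$, and let $\Sigma_i$ consist of zero and the
entries of $P_iXP_i$. Apply Lemma~\ref{sep:main} with $p=q=\infty$,
and set $R_i=P_{m_i}-P_{m_{i-1}}$.

Since $X$ is not compact, neither is the diagonal operator
$\Psi(X)-\Psi(0)$. There are consequently $\varepsilon>0$ and an
infinite set $I\subseteq\{2,3,\ldots\}$ with
\begin{equation}\label{calkin:witness}
 \|R_i(\Psi(X)-\Psi(0))\|\ge\varepsilon\qquad(i\in I).
\end{equation}
Thin out $I$ so that each block of $X$ contains at most one of its
elements. In every block that contains one, perform the deletion of
Lemma~\ref{calkin:matrices} at that position. The resulting operator
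$Y$ belongs to $\mathcal X$. Moreover, $X-Y$ is a direct sum of finite
matrices whose norms tend to zero. It is compact, and therefore
\begin{equation}\label{calkin:compact}
 \|R_i(\Psi(X)-\Psi(Y))\|\longrightarrow0.
\end{equation}

Fix $i\in I$. Then $Y=A\oplus0\oplus Y'$, with $A$ of size $i-1$.
Let $W\in\mathcal X$ be obtained by replacing $A$ with zero.
The tails of $Y$ and $W$ agree at $i-1$, while the heads of $W$ and
$0$ agree at $i$. Since $R_i=P_{m_i}Q_{m_{i-1}}$,
\eqref{sep:tail} and \eqref{sep:head} give
\[
 \|R_i(\Psi(Y)-\Psi(0))\|\le2^{1-i}+2^{-i}.
\]
Together with \eqref{calkin:compact}, this contradicts
\eqref{calkin:witness}.
\end{proof}

\section{The order of the Schatten quotients}\label{sch:section}

\begin{maintheorem}[Reductions between Schatten quotients]
\label{sch:main}
For $1\le p,q\le\infty$, one has $E(\Sc_p)\leB E(\Sc_q)$ if and only
if $p=q$ or $2=p<q<\infty$. For finite $p$ and $q$, one has
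$E(\Sc_p)\leB\R^\N/\ell^q$ if and only if $p=2\le q$.
\end{maintheorem}

We first extract embeddings of finite sets from a reduction.
An inequality for random differences then determines when they exist.

\subsection{Blocks and finite embeddings}

\begin{lemma}[Block form]\label{sch:blocks}
Suppose $E(\Sc_p)\leB E(\Sc_q)$, and let $F_k$ be a finite set of
$d_k\times d_k$ contractions containing zero. There are maps $\phi_k$
from $F_k$ into finite matrix algebras such that, for
$x,y\in\prod_kF_k$,
\begin{equation}\label{sch:block-law}
 (\|x_k-y_k\|_p)_k\in\ell^p\quad\Longleftrightarrow\quad
 (\|\phi_k(x_k)-\phi_k(y_k)\|_q)_k\in\ell^q.
\end{equation}
For an infinite exponent, the sequence space is read as $c_0$.
\end{lemma}
\begin{proof}
Identify $x$ with $\bigoplus_kx_k$. Choose the sets $\Sigma_i$ so that
all these operators belong to $\mathcal X$, and apply
Lemma~\ref{sep:main}. Put $i_k=d_1+\cdots+d_k$, $M_k=m_{i_k}$, $M_0=0$,
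and $R_k=P_{M_k}-P_{M_{k-1}}$. For $u\in F_k$, let $u^{[k]}$ have
$k$th block $u$ and all other blocks zero. Define
\[
 \phi_k(u)=R_k\Psi(u^{[k]})R_k,\qquad
 \Gamma_k(T)=R_kTQ_{M_{k-1}}+Q_{M_k}TR_k.
\]
The finite-rank operators $\Gamma_k(T)$ partition the entries of $T$.
Their norms satisfy
\[
 \|\Gamma_k(T)\|_q\le
 \min\bigl\{\|P_{M_k}T\|_q+\|TP_{M_k}\|_q,\
            \|Q_{M_{k-1}}T\|_q+\|TQ_{M_{k-1}}\|_q\bigr\}.
\]
For $k\ge2$, pass from $x$ to $x_k^{[k]}$ by erasing first the earlier
blocks and then the later ones. Since $i_k\ge k$,
\eqref{sep:tail} and \eqref{sep:head} yield
\[
 \|\Gamma_k(\Psi(x)-\Psi(x_k^{[k]}))\|_q\le3\cdot2^{-k}.
\]
The same holds for $y$. For $T=\Psi(x_k^{[k]})-\Psi(y_k^{[k]})$,
\eqref{sep:tail} also gives
\[
 \|\Gamma_k(T)-R_kTR_k\|_q
 =\|R_kTQ_{M_k}+Q_{M_k}TR_k\|_q\le2^{-k}.
\]
These errors are absolutely summable. Hence $\Psi(x)-\Psi(y)$ differs
from $\bigoplus_k(\phi_k(x_k)-\phi_k(y_k))$ by an element of $\Sc_q$,
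which proves \eqref{sch:block-law}.
\end{proof}

\begin{lemma}[Finite H\"older embeddings]\label{sch:holder}
Suppose $p,q<\infty$ and $E(\Sc_p)\leB E(\Sc_q)$. There is $L<\infty$
such that every finite set $F$ of rational square matrices of a common
size admits a map $\phi$ into a finite matrix algebra with
\begin{equation}\label{sch:snowflake}
 L^{-1}\|u-v\|_p^p\le\|\phi(u)-\phi(v)\|_q^q\le L\|u-v\|_p^p
 \qquad(u,v\in F).
\end{equation}
\end{lemma}
\begin{proof}
Let $(F_k)$ list every such set that contains zero and consists of
contractions, each infinitely often. Apply Lemma~\ref{sch:blocks}.
For each listed $F$, choose an infinite set $K_F\subseteq\{k:F_k=F\}$
along which all the numbers $\|\phi_k(u)-\phi_k(v)\|_q^q$ have limits
$b_F(u,v)\in[0,\infty]$. We claim that some $j$ satisfies
\begin{equation}\label{sch:ratio}
 4^{-j}a\le b_F(u,v)\le4^ja
 \quad\text{whenever }0<a=\|u-v\|_p^p\le4^{-j},
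\end{equation}
for all listed $F$ and all $u,v\in F$.

Otherwise choose a violation $(F^{(j)},u_j,v_j)$, with value $a_j$,
for every $j$. The same inequality fails for infinitely many $j$;
keep only those indices. For each one, choose $N_j$ unused elements
$k\in K_{F^{(j)}}$, large enough that the strict violation holds for
$\phi_k$ itself. Set $(x_k,y_k)=(u_j,v_j)$ there, and set
$x_k=y_k=0$ at all remaining indices.
If the upper bound fails, take $N_j=\lceil2^{-j}/a_j\rceil$.
Then $\sum_jN_ja_j<\infty$ and $\sum_j4^jN_ja_j=\infty$.
If the lower bound fails, take $N_j=\lceil1/a_j\rceil$.
Then $\sum_jN_ja_j=\infty$ and $\sum_j4^{-j}N_ja_j<\infty$.
Both cases contradict \eqref{sch:block-law}.

By \eqref{sch:ratio}, a large $k\in K_F$ gives \eqref{sch:snowflake}
with $L=2\cdot4^j$ for every listed set of sufficiently small diameter.
For a general $F$, adjoin zero, multiply by a small positive rational
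number, and rescale the image.
\end{proof}

\subsection{A dimension-free comparison of differences}

Let $G$ be an $n\times n$ matrix with independent standard real
Gaussian entries, and let $g,h$ be independent standard Gaussian
vectors in $\R^n$. Give $\R^{n\times n}$ its Hilbert--Schmidt inner
product, with norm $|\xi|$. If $\xi$ has singular values $\sigma_j$,
then $\langle\xi,gh^{\mathsf T}\rangle$ has the law of
$\sum_j\sigma_jg_jh_j$, while $\langle\xi,G\rangle$ is Gaussian with
variance $|\xi|^2$. Conditioning on $h$ shows that both $a=G$ and
$a=gh^{\mathsf T}$ satisfy
\begin{equation}\label{sch:linear-tests}
 \E|\langle\xi,a\rangle|^{2r}\le C_r|\xi|^{2r},\qquad
 |\E e^{i\langle\xi,a\rangle}|\le(1+|\xi|^2)^{-1/2}
 \qquad(r\in\N).
\end{equation}
Indeed, the moment bound follows from Minkowski's inequality applied
to $\sum_j\sigma_j^2h_j^2$. The two characteristic functions are
$e^{-|\xi|^2/2}$ and $\prod_j(1+\sigma_j^2)^{-1/2}$.

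Let $\Sc_q^m$ be the complex $m\times m$ matrices with the norm
$\|\cdot\|_q$. For $f\in L^q(\R^{n\times n};\Sc_q^m)$, write
$\Delta_yf(x)=f(x+y)-f(x)$ and
\[
 \omega_k^a(t)=\Bigl(\E\int\|\Delta_{ta}^kf(x)\|_q^q\,dx\Bigr)^{1/q}.
\]

\begin{proposition}[Comparison of random moduli]\label{sch:comparison}
Let $1<q<\infty$, and let each of $a,b$ have the law of $G$ or of
$gh^{\mathsf T}$. For every $f\in L^q(\R^{n\times n};\Sc_q^m)$,
\begin{equation}\label{sch:moduli}
 \omega_1^a(1)\le C_q\sum_{j\ge0}2^{-j}\omega_1^b(2^j).
\end{equation}
The constant is independent of $n$ and $m$.
\end{proposition}
\begin{proof}
\emph{Smoothing.}
Choose $1\le u<\infty$ and $0<\eta\le1$ with
$1/q=\eta/2+(1-\eta)/u$, and an integer $r\ge2/\eta$.
Let $\mathsf A_tf(x)=\E f(x+tb)$ and $\mathsf S_t=\mathsf A_t^r$.
Consider the linear map sending $f$ to
$(a,x)\mapsto\Delta_{sa}^r\mathsf S_tf(x)$.
Its norm between the $\Sc_u^m$-valued $L^u$ spaces is at most $2^r$.
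By Plancherel and \eqref{sch:linear-tests}, the square of its norm
between the $\Sc_2^m$-valued $L^2$ spaces is at most
\[
 \sup_\xi C_rs^{2r}|\xi|^{2r}(1+t^2|\xi|^2)^{-r}\le C_r(s/t)^{2r}.
\]
The spaces $L^u(\Sc_u^m)$ form an isometric complex interpolation
scale \cite[Theorem~5.1.2]{BL}, \cite[Chapter~2]{Simon}. Therefore
\begin{equation}\label{sch:smoothing}
 \bigl(\E\|\Delta_{sa}^r\mathsf S_tf\|_{L^q}^q\bigr)^{1/q}
 \le C_q(s/t)^2\|f\|_{L^q}\qquad(0<s\le t).
\end{equation}

\emph{High differences.}
Put $t_j=2^jt$. The averaging operators commute, so
\[
 f=(f-\mathsf S_t^2f)
  +\sum_{j<N}(\mathsf S_{t_j}+\mathsf S_{t_{j+1}})
             (\mathsf S_{t_j}-\mathsf S_{t_{j+1}})f
  +\mathsf S_{t_N}^2f.
\]
They are contractions, and
$\|f-\mathsf S_tf\|_{L^q}\le r\omega_1^b(t)$.
Apply $\Delta_{ta}^r$ to the decomposition. Use the bound $2^r$ for
the first term and \eqref{sch:smoothing} for the others. The final
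term tends to zero as $N\to\infty$, leaving
\begin{equation}\label{sch:high}
 \omega_r^a(t)\le C_q\sum_{j\ge0}4^{-j}\omega_1^b(2^jt).
\end{equation}

\emph{Reduction of the order.}
We use Marchaud's argument \cite[Chapter~2]{DL}.
If $\tau$ is translation by $y$, then
$\Delta_{2y}^k=(\tau+1)^k\Delta_y^k$. Also, $(\tau+1)^k-2^k$ is
$\tau-1$ times an operator of norm at most $k2^{k-1}$. Hence
\[
 \omega_k^a(t)\le2^{-k}\omega_k^a(2t)+\tfrac k2\,\omega_{k+1}^a(t).
\]
The sums $W_k=\sum_{j\ge0}2^{-j}\omega_k^a(2^j)$ are finite, since
$\omega_k^a\le2^k\|f\|_{L^q}$. Iteration at $k=1$ gives
$\omega_1^a(1)\le W_2/2$. For $k\ge2$, summation gives
$W_k\le2^{1-k}W_k+\frac k2W_{k+1}$, and so $W_k\le kW_{k+1}$.
Thus $\omega_1^a(1)\le r!\,W_r$. Inserting \eqref{sch:high} proves
\eqref{sch:moduli}.
\end{proof}

\subsection{Exclusion of unequal exponents}

\begin{lemma}[The Hilbertian exponent]\label{sch:exclusion}
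Let $1\le p<q<\infty$. If \eqref{sch:snowflake} can be achieved with
one constant $L$ for every finite set of rational square matrices of
a common size, then $p=2$.
\end{lemma}
\begin{proof}
Put $\theta=p/q<1$ and fix $n$. Let $[x]$ be the matrix obtained by
rounding each entry of $x\in\R^{n\times n}$ down to $n^{-2}\mathbb Z$.
Then $\|x-[x]\|_p\le1$. For a large integer $R$, let
$K=[-R,R]^{n\times n}$, and choose $\phi$ on $\{[x]:x\in K\}$
satisfying \eqref{sch:snowflake} and $\phi(0)=0$. Set
\[
 \rho=R^{(1+\theta)/2},\qquad
 \chi(x)=\min\Bigl\{1,\ \rho^{-1}\inf_{z\notin K}\|x-z\|_p\Bigr\}.
\]
Define $f(x)=\chi(x)\phi([x])$ on $K$, and $f=0$ outside $K$.
Below, $C'$ may depend on $n$ but not on $R$.
Since $\|\phi([x])\|_q\le C'R^\theta$ on $K$, all $x,y$ satisfy
\[
 \|\Delta_yf(x)\|_q\le L^{1/q}(\|y\|_p+2)^\theta
       +C'R^\theta\min\{1,\|y\|_p/\rho\}.
\]
If one endpoint is outside $K$, the second term alone suffices.
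The support of $\Delta_yf$ has volume at most $2|K|$. For $t\ge1$
and either choice of $b$, it follows that
\[
 |K|^{-1/q}\omega_1^b(t)\le
 (2L)^{1/q}t^\theta\bigl(\E(\|b\|_p+2)^p\bigr)^{1/q}
 +C'R^\theta\min\{1,t/\rho\}.
\]
The last term contributes $O(R^\theta\rho^{-1}\log\rho)=o(1)$ to the
sum in \eqref{sch:moduli} as $R\to\infty$.

For fixed $y$, the set on which $\chi(x)=\chi(x+y)=1$ has volume
$(1-o(1))|K|$, because $\rho=o(R)$. The lower bound in
\eqref{sch:snowflake} and Fatou's lemma give
\[
 \liminf_{R\to\infty}|K|^{-1}\omega_1^a(1)^q
 \ge L^{-1}\E(\|a\|_p-2)_+^p.
\]
Since $\sum_j2^{j(\theta-1)}<\infty$, Proposition~\ref{sch:comparison}
now yields
\begin{equation}\label{sch:moments}
 \E(\|a\|_p-2)_+^p\le C\,\E(\|b\|_p+2)^p,
\end{equation}
where $C$ depends only on $p,q,L$.

We have $\|gh^{\mathsf T}\|_p=|g||h|$, whose $p$th moment is of order
$n^p$. The standard Gaussian bound
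$\E\|G\|^s\le C_sn^{s/2}$, $s\ge1$ \cite[Section~4.4]{Vershynin},
gives $\E\|G\|_p^p\le C_pn^{1+p/2}$.
For $p<2$, the inequality $\|G\|_p^p\ge\|G\|_2^2/\|G\|^{2-p}$ and the
law of large numbers give a lower bound of the same order.
Thus \eqref{sch:moments} fails for large $n$ with
$(a,b)=(G,gh^{\mathsf T})$ when $p<2$, and with
$(a,b)=(gh^{\mathsf T},G)$ when $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sch:main}]
Listing the real and imaginary parts of all matrix entries reduces
$E(\Sc_2)$ to $\R^\N/\ell^2$. For $2\le q<\infty$, \eqref{intro:DH}
and Lemma~\ref{sep:models} then give
$E(\Sc_2)\leB\R^\N/\ell^q\leB E(\Sc_q)$.
This supplies all the nontrivial reductions asserted.

Suppose conversely that $E(\Sc_p)\leB E(\Sc_q)$ with $p\ne q$.
If $p<q<\infty$, Lemmas~\ref{sch:holder} and~\ref{sch:exclusion}
force $p=2$. If $q<p<\infty$, apply Lemma~\ref{sch:holder} to the
scalars $0,1,\ldots,N$. The triangle inequality gives
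$N^{p/q}\le L^{2/q}N$, which is false for large $N$.

For an infinite exponent, use Lemma~\ref{sch:blocks} with scalar sets
$F_k=\{0,a_k\}$, and put $b_k=\|\phi_k(a_k)-\phi_k(0)\|_q$.
If $p<q=\infty$, take $a_k=k^{-1/p}$. For infinite $A\subseteq\N$,
\[
 \sum_{k\in A}1/k<\infty\quad\Longleftrightarrow\quad
 b_k\to0\text{ along }A.
\]
Taking $A=\N$ shows that $b_k$ stays away from zero along an infinite
set. A sufficiently sparse infinite subset of it contradicts the
equivalence. If $q<p=\infty$, let $(a_k)$ take each value $1/j$
infinitely often. Now
\[
 a_k\to0\text{ along }A\quad\Longleftrightarrow\quad
 \sum_{k\in A}b_k^q<\infty.
\]
Each level set $\{k:a_k=1/j\}$ must contain a finite set on which
$\sum b_k^q\ge1$. The union of these finite sets gives a contradiction.

Finally, suppose $p,q<\infty$ and $E(\Sc_p)\leB\R^\N/\ell^q$.
By \eqref{intro:DH}, $E(\Sc_p)\leB E(\Sc_r)$ for every finite
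$r\ge q$. Taking $r>p$ gives $p=2$, and taking $r=q$ gives $q\ge2$.
\end{proof}

\section{Finite-rank equivalence}\label{rank:section}

\begin{maintheorem}[Finite rank and eventual equality]\label{rank:main}
The relation $E_1$ is Borel reducible to $E(\F)$. The restriction of
$E(\F)$ to $\Sc_2$ is not Borel reducible to $E_1$.
\end{maintheorem}
\begin{proof}
The first assertion is contained in Lemma~\ref{sep:models}.
Suppose $\Phi:\Sc_2\to\R^\N$ is a reduction. Give $\Sc_2$ its
Hilbert--Schmidt topology, in which $\Phi$ is still Borel, and put
$f_n(T)=(\Phi(T)_j)_{j\ge n}$. Write $u\otimes v$ for the operator
$z\mapsto\langle z,v\rangle u$. The Borel sets
\[
 \{(T,u,v):f_n(T)=f_n(T+u\otimes v)\}
\]
cover $\Sc_2\times H\times H$. One of them is comeager in a product
$U\times V\times W$ of open balls. Let $f$ be the corresponding $f_n$.
By Kuratowski--Ulam, there is a dense set $D\subseteq V\times W$ such
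that, for $(u,v)\in D$, we have $f(T)=f(T+u\otimes v)$ for comeagerly
many $T\in U$.

Call $A\in\Sc_2$ a \emph{period} if $f(T)=f(T+A)$ for every
$T\in U\cap(U-A)$ outside a meager set. The periods form a closed set.
To see this, let $A_k\to A$ be periods, and let $f$ have continuous
restriction to a comeager set $G$. For all $T\in U\cap(U-A)$ outside
a meager set, the points $T+A$ and $T+A_k$ lie in $G$, and
$f(T)=f(T+A_k)$ for all large $k$. Passing to the limit proves the claim.

For $(u,v),(u',v')\in D$, the operator
$A=u\otimes v-u'\otimes v'$ is a period, since generically
\[
 f(T)=f(T+u\otimes v)=f((T+A)+u'\otimes v')=f(T+A).
\]
By closedness, $w\otimes v$ is a period whenever $v\in W$ and
$\|w\|$ is smaller than the radius of $V$.

The ball $W$ spans $H$, so any finite-rank operator has the form
$A=\sum_{j\le l}w_j\otimes v_j$ with $v_j\in W$.
If $T,T+A\in U$, join them by taking the $l$ steps
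$N^{-1}w_j\otimes v_j$ in order, $N$ times over. For large $N$,
every step is a period and the path remains in $U$: its distance
from the compact segment $[T,T+A]\subseteq U$ is $O(1/N)$.
After excluding countably many translates of meager sets, $f$ is
constant along these paths. Thus every finite-rank operator is a
period. By closedness, so is every element of $\Sc_2$.

Kuratowski--Ulam now gives $f(T)=f(T')$ for comeagerly many pairs
in $U\times U$. Each such pair differs by finite rank. This is
impossible, because the operators of rank at most $r$ form a closed
nowhere dense subset of $\Sc_2$ for every $r$.
\end{proof}

Theorems~\ref{calkin:main}--\ref{rank:main} and Lemma~\ref{sep:models}
prove \eqref{intro:answer}. The same lemma shows that
\eqref{intro:answer} and \eqref{intro:order} are unchanged when
$E(J)$ is restricted to the unit ball or to projections.

\section{Why the cuts must vary}\label{cuts:section}

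Fix integers $0=i_0<i_1<\cdots$ and put $R_k=P_{i_k}-P_{i_{k-1}}$.
Let $\mathcal T$ be the space of bounded operators with $R_kTR_l=0$
whenever $|k-l|>1$.

\begin{proposition}[A fixed block structure]\label{cuts:fixed}
The restriction of $E(\K)$ to $\mathcal T$ is Borel bireducible with
$\R^\N/c_0$.
\end{proposition}
\begin{proof}
The space $\mathcal T$ contains the diagonal operators, which gives
one reduction. For the other, note that within each residue class of
$k$ modulo $3$, the operators $TR_k$ have orthogonal initial spaces
and orthogonal ranges. Hence $T\in\mathcal T$ is compact exactly
when $\|TR_k\|\to0$. On the finite-dimensional space
$\{TR_k:T\in\mathcal T\}$, choose finitely many real linear functionals
of norm one whose maximum modulus is at least half the norm.
Listing their values at $TR_k$, for $k=1,2,\ldots$, is a Borel reduction
to $\R^\N/c_0$.
\end{proof}

Every bounded $T$ is a compact perturbation of a member of some such
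$\mathcal T$. It suffices to choose the cuts recursively with
\[
 \|Q_{i_{k+1}}TP_{i_k}\|+\|P_{i_k}TQ_{i_{k+1}}\|\le2^{-k}.
\]
The Calkin algebra is thus covered by the images of spaces on which
the relation has the Borel cardinality of $\ell^\infty/c_0$.
Theorem~\ref{calkin:main} shows that their classifications cannot be
assembled into a single Borel reduction.

\section*{Declaration of AI Use}
The arguments and the text of this paper were produced by an AI model.

\end{document}
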